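\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of coercive estimates\\
in the parabolic oblique derivative problem\\
with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kozlov and Nazarov proved weighted mixed-norm estimates for the
oblique derivative problem in a half-space for non-divergence parabolic
equations whose coefficients are measurable functions of time. We give a short
proof of their theorem, for both orders of integration and the full range of
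parameters. One integration by parts bounds each tangential Littlewood--Paley
piece of the solution by a maximal function of the same piece of the right-hand
side. Classical weighted inequalities then give the result. Neither estimates
of Green functions nor mean oscillation estimates are needed.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
\cL_0u\equiv\partial_tu-a^{ij}(t)D_iD_ju=f
\qquad\text{in}\quad\R^n_+\times\R,
\end{equation}
where $\R^n_+=\{x=(x',x_n):x_n>0\}$. The matrix $(a^{ij})$ is real, symmetric
and measurable, and for some $\nu>0$
\begin{equation}\label{ell}
\nu|\xi|^2\le a^{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad\xi\in\R^n.
\end{equation}
On the boundary we require $\gamma\cdot Du=0$ for a constant vector $\gamma$
with $\gamma_n>0$. The substitution $x'\mapsto x'-x_n\gamma'/\gamma_n$ turns
this into
\begin{equation}\label{bc}
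D_nu=0\qquad\text{for}\quad x_n=0,
\end{equation}
so only (\ref{bc}) will be considered. We use the spaces $L_{p,q}$ and
$\widetilde L_{p,q}$, whose norms are, respectively,
\[
\|f\|_{p,q}=\Big(\int\Big(\int|f|^pdx\Big)^{\frac qp}dt\Big)^{\frac1q},\qquad
\tn{f}_{p,q}=\Big(\int\Big(\int|f|^qdt\Big)^{\frac pq}dx\Big)^{\frac1p}.
\]

Mixed-norm estimates for $\cL_0$ in the whole space and under the Dirichlet
condition are due to Krylov \cite{Kr} and to Kozlov and Nazarov \cite{KN1}. For
problem (\ref{eq}), (\ref{bc}), Kozlov and Nazarov \cite[Theorem 3]{KN2} showed
that
\begin{align}
\tn{x_n^\mu\partial_tu}_{p,q}+\tn{x_n^\mu D^2u}_{p,q}
&\le C\,\tn{x_n^\mu f}_{p,q},\label{main1}\\
\|x_n^\mu\partial_tu\|_{p,q}+\|x_n^\mu D^2u\|_{p,q}
&\le C\,\|x_n^\mu f\|_{p,q}\label{main2}
\end{align}
whenever $1<p,q<\infty$ and $-\frac1p<\mu<1-\frac1p$. Their proof starts from
the pointwise bounds of \cite{KN1} for derivatives of the Dirichlet Green
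function. It derives similar bounds for the Green function of (\ref{eq}),
(\ref{bc}) and then treats the resulting integral operators separately in the
two scales.

Dong, Kim and Zhang \cite{DKZ} gave another proof for $p=q$, and for more
general coefficients. It uses mean oscillation estimates and the weighted theory
of divergence form equations. Dong and Kim \cite{DK2} extended this result to
Muckenhoupt weights and mixed norms. Their argument takes as its input the
unweighted $L_p$-theory of equations with coefficients measurable in $(x_n,t)$,
see \cite{KK,Do}. From it they derive mean oscillation estimates, and then apply
a generalized Fefferman--Stein theorem and extrapolation.

Our aim is a direct proof of (\ref{main1}) and (\ref{main2}), see
Theorem~\ref{T2}. After a change of time and an even reflection we have
$a^{nn}=1$, while the other coefficients depend on $(x_n,t)$. The resulting
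operator $\cL$ commutes with convolutions in $x'$. The main step
(Lemma~\ref{key}) is the inequality
\[
|\lambda^2v|^r\le C\,\cM\big(|\cL v|^r\big),\qquad 1<r<2,
\]
for functions $v$ with tangential frequencies $|\xi'|\approx\lambda$; here $\cM$
is the strong maximal operator. It holds because a weighted integral of $|v|^r$
over $x'$ is a subsolution of a damped one-dimensional heat equation. Summing
over dyadic $\lambda$ we estimate the tangential derivatives, and the heat
operator controls the remaining ones. The only result on equations with variable
coefficients that we quote is solvability in the energy class.

Several ingredients are borrowed. The reflection, which produces coefficients
discontinuous in $x_n$, is used in \cite{KK,DK2}. The passage to mixed norms by
extrapolation follows \cite{GV,DK2}, and the whole-space estimate of
Theorem~\ref{T1} is essentially contained in \cite{DK2}; only its proof is
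claimed to be new. Inequality (\ref{coerc}) below is a localized form of the
Bernstein-type inequality of Danchin \cite{Da} and Planchon \cite{Pl}, which is
commonly used in $L_r$ energy estimates of dyadic blocks. Gallarati and Veraar
\cite{GV} used square functions and maximal functions in place of regularity of
kernels in time. Absorbing a term by an anisotropic dilation is an idea used in
\cite{DK1}.

Section~\ref{S2} lists the classical results that we need. The whole-space
estimate is proved in Section~\ref{S3} and applied to problem (\ref{eq}),
(\ref{bc}) in Section~\ref{S4}.\medskip

Our notation is as follows. The symbols $D'$ and $\Delta'$ stand for the
gradient and the Laplacian in $x'$, and $D^2u$ is the Hessian in $x$. The space
$W^{2,1}_p$ consists of functions with $u,Du,D^2u,\partial_tu\in L_p$. Solutions
and right-hand sides are real-valued. Repeated indices are summed from $1$ to
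$n$ unless another range is shown. The dimension is fixed, and dependence of the
constants $C$ on it is not indicated.

\section{Preliminary results}\label{S2}

\subsection{Weighted inequalities}

All rectangles $\Pi\subset\R^d$ have sides parallel to the axes, and $h_\Pi$ is
the mean of $h$ over $\Pi$. Put $\cM h(z)=\sup_{\Pi\ni z}|h|_\Pi$. Let
$k(z)=k_1(z_1)\cdots k_d(z_d)$, where each $k_i\ge0$ is even, integrable and
non-increasing on $(0,\infty)$. Then
\begin{equation}\label{major}
\int k|h|\,dz\le\|k\|_{L_1}\,\cM h(0),
\end{equation}
since each $k_i$ is a superposition of indicators of symmetric intervals.

For $1<p<\infty$ the class $A_p^*(\R^d)$ consists of weights $\omega>0$ with
\[
[\omega]_p=\sup_\Pi\ \omega_\Pi\,\big((\omega^{-\frac1{p-1}})_\Pi\big)^{p-1}<\infty.
\]
This characteristic is multiplicative under tensor products,
$[\omega^{-1}]_2=[\omega]_2$, and $|x_n|^{\mu p}\in A_p^*(\R^n)$ exactly when
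$-\frac1p<\mu<1-\frac1p$. We write $L_p(\omega)$ for $L_p(\omega\,dz)$ and
$\|\cdot\|_\omega$ for the norm in $L_2(\omega)$.

\begin{prop}\label{max}
Let $[\omega]_2\le K$. There are $r\in(1,2)$ and $C$, depending only on $K$,
such that $\cM$ is bounded in $L_{2/r}(\omega)$ with norm at most $C$.
\end{prop}

This is Muckenhoupt's theorem together with the openness of the $A_2$ condition,
applied in each variable; see \cite[Ch.~IV]{GR}.

\begin{prop}\label{mult}
Let $[\omega]_2\le K$. Suppose that $m(\zeta)$ is smooth outside the coordinate
hyperplanes and
\begin{equation}\label{marc}
|\zeta^\alpha\partial^\alpha m(\zeta)|\le B\qquad\text{for}\quad\alpha\in\{0,1\}^d.
\end{equation}
Then the Fourier multiplier with symbol $m$ is bounded in $L_2(\omega)$ with
norm at most $C_KB$.
\end{prop}

This is the weighted Marcinkiewicz multiplier theorem of Kurtz \cite{Ku}.

\begin{prop}\label{extr}
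Let $F,G\ge0$ be measurable on $\R^d$ and let $1<p_0,p<\infty$. Suppose that,
with a non-decreasing function $N$,
\[
\|F\|_{L_{p_0}(\omega)}\le N([\omega]_{p_0})\,\|G\|_{L_{p_0}(\omega)}
\qquad\text{for all}\quad\omega\in A^*_{p_0}(\R^d).
\]
Then the same holds with $p$ in place of $p_0$ and with another non-decreasing
function, determined by $N$, $p_0$ and $p$.
\end{prop}

This is Rubio de Francia's extrapolation theorem for the basis of rectangles,
see \cite[Theorem 3.9]{CMP}. Finiteness of the left-hand sides need not be
assumed, since $F$ can be replaced by its bounded, compactly supported
truncations.

\subsection{Energy solutions}

\begin{prop}\label{energy}
Let $b^{ij}(x,t)$ be bounded and measurable with
$b^{ij}\xi_i\xi_j\ge\nu|\xi|^2$, and let $f_0,{\bf f}\in L_2(\R^{n+1})$ have
compact support. Then the equation
\[
\partial_tu-D_i(b^{ij}D_ju)=f_0+\operatorname{div}{\bf f}
\qquad\text{in}\quad\R^{n+1}
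\]
has exactly one weak solution that vanishes for large negative $t$ and satisfies
$u,Du\in L_2(\R^n\times(-\infty,T))$ for all $T<\infty$. Moreover,
\[
\sup_t\|u(\cdot,t)\|_{L_2}+\|Du\|_{L_2}
\le C_\nu\big(\|f_0\|_{2,1}+\|{\bf f}\|_{L_2}\big).
\]
\end{prop}

This is the theorem of J.-L.~Lions \cite[Ch.~3]{LM}. The inequality is obtained
by testing the equation with $u$.

\section{Estimates in the whole space}\label{S3}

In this section
\begin{equation}\label{L}
\cL=\partial_t-a^{ij}(x_n,t)D_iD_j,\qquad a^{nn}\equiv1,
\end{equation}
where the matrix $(a^{ij})$ is real, symmetric, measurable and satisfies
(\ref{ell}). The variables dual to $(x',x_n,t)$ are denoted by
$(\xi',\xi_n,\tau)$.

\subsection{The pointwise estimate}

\begin{lem}\label{key}
Let $n\ge2$, $1<r<2$ and $\lambda>0$. Let $v$ be a Schwartz function on
$\R^{n+1}$ whose Fourier transform is supported in
$\{\lambda/2\le|\xi'|\le2\lambda\}$. Then
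\[
|\lambda^2v|^r\le C\,\cM\big(|\cL v|^r\big)\qquad\text{in}\quad\R^{n+1},
\]
where $C$ depends only on $\nu$ and $r$.
\end{lem}

\begin{proof}
Translations and parabolic dilations preserve the class of operators (\ref{L})
and commute with $\cM$. So we take $\lambda=1$ and estimate $v$ at the origin.
Put $g=\cL v$. For a number $\delta\in(0,1]$ to be chosen later, set
\[
\rho(x')=\prod_{j<n}(1+\delta|x_j|)^{-2},\qquad
\av{h}(x_n,t)=\int_{\R^{n-1}}h(x',x_n,t)\,\rho(x')\,dx'.
\]
We have
\begin{equation}\label{rho}
|D_j\rho|\le2\delta\rho,\qquad
\rho(x')\le\rho(x'-y')\prod_{j<n}(1+|y_j|)^2.
\end{equation}
Since $|v|^r$ need not be smooth, we take $\eta>0$ and introduce
\[
V=(v^2+\eta^2)^{\frac12},\qquad\Phi=\av{V^r},\qquad E=\av{V^{r-2}|Dv|^2}.
\]
No constant below depends on $\eta$. Until $\delta$ is fixed, only $C_\delta$
depends on $\delta$.\medskip

{\it Step 1: consequences of the frequency localization.}
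Let $\chi\in C_0^\infty(\R^{n-1}\setminus\{0\})$ equal $1$ for
$\frac12\le|\xi'|\le2$. Let $k_0$ and $k_j$, $1\le j<n$, be the Schwartz
functions with Fourier transforms $\chi$ and $-i\xi_j|\xi'|^{-2}\chi$. Then,
with convolution in $x'$,
\[
v=k_0*v=\sum_{j=1}^{n-1}k_j*D_jv.
\]
By H\"older's inequality, $|k_j*h|^r\le C\,|k_j|*|h|^r$ for $0\le j<n$. In the
first representation we use $|k_0|\le C\rho$. In the second we integrate against
$\rho$ and use (\ref{rho}). This gives
\begin{equation}\label{bern}
|v(0,x_n,t)|^r\le C\,\Phi(x_n,t),\qquad\av{|v|^r}\le C_0\av{|Dv|^r}.
\end{equation}
As $r<2$, we have $V^r\le|v|^r+\eta^r$ and $C_0z^r\le\frac12+Cz^2$ for $z\ge0$.
Taking $z=|Dv|/V$, we obtain $\Phi\le\frac12\Phi+CE+\av{\eta^r}$, that is,
\begin{equation}\label{coerc}
\Phi\le C_1E+2\av{\eta^r}.
\end{equation}

{\it Step 2: a differential inequality for $\Phi$.}
The function $H(z)=(z^2+\eta^2)^{r/2}$ satisfies $|H'(v)|\le rV^{r-1}$ and
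$H''(v)\ge r(r-1)V^{r-2}$. The chain rule
$\cL H(v)=H'(v)g-H''(v)a^{ij}D_ivD_jv$ and Young's inequality give
\begin{equation}\label{chain}
\cL(V^r)+\nu r(r-1)V^{r-2}|Dv|^2\le rV^{r-1}|g|\le\delta V^r+C_\delta|g|^r.
\end{equation}
We multiply this by $\rho$ and integrate in $x'$. Every term $a^{ij}D_iD_j(V^r)$
with $(i,j)\ne(n,n)$ contains a tangential derivative, say $D_j$. Since $a^{ij}$
does not depend on $x'$, this derivative can be moved onto $\rho$. By
(\ref{rho}), the contribution of the term is in absolute value at most
\[
C\int|D_i(V^r)|\,|D_j\rho|\,dx'\le C\delta\,\av{V^{r-1}|Dv|}\le C\delta\,(\Phi+E).
\]
Recalling that $a^{nn}=1$, we find
\[
(\partial_t-D_n^2+\delta)\Phi+\nu r(r-1)E\le C_2\delta\,(\Phi+E)+C_\delta\av{|g|^r}.
\]
Now fix $\delta$ so that $C_2(C_1+1)\delta\le\nu r(r-1)$. Then (\ref{coerc})
yields
\begin{equation}\label{sub}
(\partial_t-D_n^2+\delta)\Phi\le C\,\av{|g|^r+\eta^r}.
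\end{equation}

{\it Step 3: conclusion.}
The function $\Phi$ is a constant plus a Schwartz function of $(x_n,t)$. Hence
it is the convolution of the left-hand side of (\ref{sub}) with the positive
integrable kernel $(4\pi t)^{-1/2}e^{-\delta t-x_n^2/4t}$, $t>0$. We apply
(\ref{bern}) and (\ref{sub}) and let $\eta\to0$:
\[
|v(0)|^r\le C\int_0^\infty\!\!\int_{\R^n}\rho(y')\,s^{-\frac12}\,
e^{-\delta s-\frac{y_n^2}{4s}}\,|g(y,-s)|^r\,dy\,ds.
\]
Since $\frac{\delta s}2+\frac{y_n^2}{4s}\ge\sqrt{\delta/2}\,|y_n|$, the kernel
here does not exceed
\[
\rho(y')\cdot e^{-\sqrt{\delta/2}\,|y_n|}\cdot|s|^{-\frac12}e^{-\delta|s|/2},
\]
and (\ref{major}) finishes the proof.
\end{proof}

\subsection{Coercive estimate in $L_2(\omega)$}

\begin{theorem}\label{T1}
Let $\omega\in A_2^*(\R^{n+1})$ and $[\omega]_2\le K$. Then for all
$u\in C_0^\infty(\R^{n+1})$
\begin{equation}\label{whole}
\|\partial_tu\|_\omega+\|D^2u\|_\omega\le C\,\|\cL u\|_\omega,
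\end{equation}
where $C$ depends only on $\nu$ and $K$.
\end{theorem}

\begin{proof}
Put $f=\cL u$. For $n=1$ the first step and all terms with $D'$ are
absent.\medskip

{\it Step 1: tangential derivatives.}
For $\varphi\in C_0^\infty(\R^{n-1}\setminus\{0\})$ let $P_k^\varphi$ be the
multiplier with symbol $\varphi(2^{-k}\xi')$. All finite sums
$\sum_k\pm\varphi(2^{-k}\xi')$ satisfy (\ref{marc}) with the same $B$. Applying
Proposition~\ref{mult} and averaging over the signs, we get the
Littlewood--Paley inequality
\begin{equation}\label{LP}
\sum_{k\in\mathbb Z}\|P_k^\varphi h\|_\omega^2\le C_{K,\varphi}\|h\|_\omega^2.
\end{equation}
It also holds with $\omega^{-1}$ in place of $\omega$.

Fix a real even $\psi\in C_0^\infty(\{\frac12<|\xi'|<2\})$ with
$\sum_k\psi^2(2^{-k}\xi')=1$ for $\xi'\ne0$, and write $P_k=P_k^\psi$. The
coefficients do not depend on $x'$, so $\cL P_ku=P_kf$. Lemma~\ref{key}, with
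$r$ taken from Proposition~\ref{max}, gives
\[
\|4^kP_ku\|_\omega^2\le C\int\big(\cM(|P_kf|^r)\big)^{\frac2r}\omega\,dx\,dt
\le C\,\|P_kf\|_\omega^2.
\]
For $i,j<n$ we have $4^{-k}D_iD_jP_k=P_k^\varphi$ with $\varphi=-\xi_i\xi_j\psi$.
Therefore, for any $h\in C_0^\infty(\R^{n+1})$,
\begin{align*}
\Big|\int D_iD_ju\cdot h\,dx\,dt\Big|
&=\Big|\sum_k\int4^kP_ku\cdot P_k^\varphi h\,dx\,dt\Big|\\
&\le C\sum_k\|P_kf\|_\omega\|P_k^\varphi h\|_{\omega^{-1}}
\le C\,\|f\|_\omega\|h\|_{\omega^{-1}}
\end{align*}
by (\ref{LP}). Thus
\begin{equation}\label{tang}
\|D'D'u\|_\omega\le C\,\|f\|_\omega.
\end{equation}

{\it Step 2: the other derivatives.}
For $\theta\ge1$ we write the equation as
\[
(\partial_t-D_n^2-\theta^2\Delta')u
=f+2\sum_{j<n}a^{jn}D_jD_nu+\sum_{i,j<n}a^{ij}D_iD_ju-\theta^2\Delta'u.
\]
The symbols $\tau/(i\tau+|\xi|^2)$ and $\xi_j\xi_n/(i\tau+|\xi|^2)$, $j\le n$,
are smooth away from the origin and invariant under parabolic dilations. So they
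satisfy (\ref{marc}), and the substitution $\xi'\mapsto\theta\xi'$ does not
change the constant $B$. Proposition~\ref{mult} now gives
\[
\|\partial_tu\|_\omega+\|D_n^2u\|_\omega+\theta\|D'D_nu\|_\omega
\le C_3\big(\|f\|_\omega+\|D'D_nu\|_\omega+\theta^2\|D'D'u\|_\omega\big)
\]
with $C_3$ independent of $\theta$. Taking $\theta=C_3+1$ and using
(\ref{tang}), we obtain (\ref{whole}).
\end{proof}

\section{Oblique derivative problem}\label{S4}

\subsection{The solution operator}

The change of time $t\mapsto\int_0^ta^{nn}(s)\,ds$ is bi-Lipschitz. It replaces
$a^{ij}$ by $a^{ij}/a^{nn}$, $f$ by $f/a^{nn}$ and $\nu$ by $\nu^2$. Each norm in
(\ref{main1}) and (\ref{main2}) changes by a factor bounded above and below in
terms of $\nu$. So from now on we assume $a^{nn}=1$.

We extend $u$ and $f$ evenly in $x_n$. The coefficients $a^{jn}=a^{nj}$, $j<n$,
are extended oddly and the others evenly. This gives an operator $\cL$ of the
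form (\ref{L}). Solutions of (\ref{eq}), (\ref{bc}) that belong to $W^{2,1}_1$
on bounded sets correspond exactly to even solutions of $\cL u=f$ in
$W^{2,1}_{1,\rm loc}(\R^{n+1})$.

\begin{lem}\label{exist}
Let $f$ be bounded and have bounded support. Then problem {\rm(\ref{eq})},
{\rm(\ref{bc})} has exactly one solution $u=\cG f$ that vanishes for large
negative $t$ and belongs to $W^{2,1}_2(\R^n_+\times(-\infty,T))$ for all
$T<\infty$. Its even extension satisfies {\rm(\ref{whole})} whenever
$[\omega]_2\le K$, with $C$ depending only on $\nu$ and $K$.
\end{lem}

\begin{proof}
We have $\cL u=\partial_tu-D_i(b^{ij}D_ju)$, where $b^{in}=2a^{in}$ and
$b^{ni}=0$ for $i<n$, and $b^{ij}=a^{ij}$ otherwise. Since
$b^{ij}\xi_i\xi_j=a^{ij}\xi_i\xi_j$, Proposition~\ref{energy} gives uniqueness
and provides a weak solution $u$ in $\R^{n+1}$. By uniqueness, $u$ is even in
$x_n$.

For $j<n$, the difference quotient of $u$ in $x_j$ with step $h$ solves the same
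equation with right-hand side $D_j\int_0^1f(x+she_j,t)\,ds$. By
Proposition~\ref{energy} its gradient is bounded in $L_2$ uniformly in $h$. Hence
$D'Du\in L_2(\R^{n+1})$, and the equation shows that
$(\partial_t-\Delta)u\in L_2(\R^{n+1})$. Take $\chi\in C_0^\infty(\R)$ equal to
$1$ on $[-1,1]$ and put $u_R=\chi(t/R)u$. Both $u_R$ and $(\partial_t-\Delta)u_R$
lie in $L_2$, so $u_R\in W^{2,1}_2(\R^{n+1})$ by Plancherel's theorem. This
proves the first assertion.

Suppose that $\omega$ is bounded. Then (\ref{whole}) extends by density to
$W^{2,1}_2(\R^{n+1})$ and so applies to $u_R$. For large $R$,
\[
\cL u_R=f+R^{-1}\chi'(t/R)\,u.
\]
The last term is $O(R^{-1/2})$ in $L_2$, because
$\sup_t\|u(\cdot,t)\|_{L_2}<\infty$. Letting $R\to\infty$ we get (\ref{whole})
for $u$. For general $\omega$ we apply this to $\omega_k=\min\{\omega,k\}$ and
let $k\to\infty$. The constants stay bounded, since
$\omega_k^{-1}\le\omega^{-1}+k^{-1}$ implies $[\omega_k]_2\le[\omega]_2+1$.
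\end{proof}

In \cite{KN2} the solution is written as the Green potential
\begin{equation}\label{green}
\int_{-\infty}^t\int_{\R^n_+}\Gamma^{\mathcal N}(x,y;t,s)f(y,s)\,dy\,ds.
\end{equation}
By construction this is $-\int_{x_n}^\infty v\,dx_n$, where $v$ solves
$\cL_0v=D_nf$ with zero Dirichlet data. For $f$ as in Lemma~\ref{exist} it
coincides with $\cG f$. Indeed, $D_n\cG f$ is the energy solution of that
Dirichlet problem, and $\cG f\to0$ as $x_n\to\infty$ for almost all $(x',t)$.

\subsection{Coercive estimates in the mixed norms}

\begin{theorem}\label{T2}
Let $1<p,q<\infty$ and $-\frac1p<\mu<1-\frac1p$.\smallskip

{\rm(i)} If $x_n^\mu f\in\widetilde L_{p,q}(\R^n_+\times\R)$, then problem
{\rm(\ref{eq})}, {\rm(\ref{bc})} has a solution satisfying
{\rm(\ref{main1})}.\smallskip

{\rm(ii)} If $x_n^\mu f\in L_{p,q}(\R^n_+\times\R)$, then it has a solution
satisfying {\rm(\ref{main2})}.\smallskip

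\noindent In both cases $C=C(\nu,\mu,p,q)$. Whenever the integral
{\rm(\ref{green})} converges absolutely for almost all $(x,t)$, it is such a
solution.
\end{theorem}

\begin{proof}
First let $f$ be bounded with bounded support, and let $u=\cG f$. Extend both
evenly and put $F=|\partial_tu|+|D^2u|$. By Lemma~\ref{exist} and
Proposition~\ref{extr}, for every $s\in(1,\infty)$
\begin{equation}\label{alls}
\|F\|_{L_s(\omega)}\le N([\omega]_s)\,\|f\|_{L_s(\omega)},
\qquad\omega\in A_s^*(\R^{n+1}),
\end{equation}
where the non-decreasing function $N$ depends only on $\nu$ and $s$.\smallskip

(i) Take $s=q$ and $\omega=w(x)$ with arbitrary $w\in A_q^*(\R^n)$. Then
(\ref{alls}) is the hypothesis of Proposition~\ref{extr}, with $p_0=q$, for the
functions $\|F(x,\cdot)\|_{L_q}$ and $\|f(x,\cdot)\|_{L_q}$ of $x$. Its
conclusion for the exponent $p$ and the weight $|x_n|^{\mu p}$ is
(\ref{main1}).\smallskip

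(ii) Take $s=p$ and $\omega=|x_n|^{\mu p}w(t)$ with arbitrary $w\in A_p^*(\R)$.
Then (\ref{alls}) is the hypothesis of Proposition~\ref{extr}, with $p_0=p$, for
the functions $\||x_n|^\mu F(\cdot,t)\|_{L_p}$ and
$\||x_n|^\mu f(\cdot,t)\|_{L_p}$ of $t$. Its conclusion for the exponent $q$ and
the weight $1$ is (\ref{main2}).\medskip

For general $f$, let $f_k$ equal $f$ where $|x|+|t|+|f|\le k$ and zero
elsewhere. Then $f_k\to f$ in the weighted norm under consideration. By the case
already treated, $\partial_t\cG f_k$ and $D^2\cG f_k$ converge in this norm.
Since $\mu<1-\frac1p$, H\"older's inequality shows that they also converge in
$L_{1,\rm loc}(\R^{n+1})$.

Put $Q_R=\{|x|<R,\ |t|<R^2\}$. Choose affine functions $\ell_k(x')$ so that
$u_k=\cG f_k-\ell_k$ and $Du_k$ have zero mean over $Q_1$. (For $D_nu_k$ this is
automatic, as it is odd.) For functions $w$ with this normalization and $R\ge1$,
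the parabolic Poincar\'e inequality (see \cite[\S4.2]{KrB}) gives
\[
\|w\|_{L_1(Q_R)}+\|Dw\|_{L_1(Q_R)}
\le C_R\big(\|\partial_tw\|_{L_1(Q_R)}+\|D^2w\|_{L_1(Q_R)}\big).
\]
Hence $u_k$ converges in $W^{2,1}_{1,\rm loc}(\R^{n+1})$ to an even solution $u$
of $\cL u=f$, and the estimate passes to the limit.

Finally, suppose that (\ref{green}) converges absolutely almost everywhere. Then
$\cG f_k$ tends to it almost everywhere, by dominated convergence. So a
subsequence of $\ell_k=\cG f_k-u_k$ converges almost everywhere, and its limit
is an affine function of $x'$. Thus (\ref{green}) differs from $u$ by such a
function, which affects neither the problem nor the estimate.
\end{proof}

\begin{Rem}
The solvability theorems for bounded cylinders in \cite[Section 4]{KN2} are
deduced there from (\ref{main1}) and (\ref{main2}) by localization, and that
deduction applies unchanged. The pointwise bounds for $\Gamma^{\mathcal N}$ in
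\cite[Theorem 2]{KN2} are neither used nor reproved here.
\end{Rem}

\end{document}
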